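\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\td}{\operatorname{td}}

\title{Derivations and powers of points on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_1$ and $C_2$ be irreducible closed curves in $\Gm^N(\mathbb{C})$, where $N\geq 3$, not both defined over $\Qbar$. Assume that no one-dimensional algebraic subgroup contains $C_1$ and no two-dimensional algebraic subgroup contains $C_1\cup C_2$. Boxall proved that only finitely many $x\in C_1$ satisfy $x^n\in C_2$ for some positive integer $n$ with $[n]C_1\nsubseteq C_2$. We give a short algebraic proof, which starts by differentiating the equation $y=x^n$. Beyond textbook algebra it uses only Liardet's theorem.
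\end{abstract}

\maketitle

\section{Introduction}

Our subject is the following conjecture, which grew out of a question of Levin. We write $\mathbb{N}$ for the set of positive integers and $[n]V$ for $\{x^n:x\in V\}$.

\begin{conj}\label{conj}
Let $N\geq 3$ and let $C_1$ and $C_2$ be irreducible closed curves in $\Gm^N(\mathbb{C})$. Assume that no one-dimensional algebraic subgroup contains $C_1$ and that no two-dimensional algebraic subgroup contains $C_1\cup C_2$. Then only finitely many $x\in C_1$ satisfy $x^n\in C_2$ for some $n\in\mathbb{N}$ with $[n]C_1\nsubseteq C_2$.
\end{conj}

Zannier \cite{Z} derived this from Zilber's conjecture on intersections with tori. We give a short proof of the next result, which is due to Boxall \cite[Theorem 1.2]{B}.

\begin{thm}\label{main}
Conjecture \ref{conj} holds whenever $C_1$ and $C_2$ are not both defined over $\Qbar$.
\end{thm}

Boxall reduces to $N=3$ and moves the curves infinitesimally, by an automorphism of a saturated o-minimal structure. He then passes to an ultrapower, where the exponents become one non-standard integer. In several separate cases he applies a variant of the inequality of Bays, Kirby and Wilkie \cite{BKW} for exponentially transcendental powers. That inequality rests on Kirby's theory of exponential algebraicity \cite{K} and on Ax's theorem \cite{A}.

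We keep Boxall's idea of treating the exponents as one transcendental element of an ultrapower, but replace his infinitesimal motion by derivations of the field of definition. All that we retain of the equation $y=x^n$ is its logarithmic derivative
$$\frac{\partial y}{y}=n\,\frac{\partial x}{x}.$$
The required inequality then has a direct proof: if it failed, the exponent would be an eigenvalue of a rational matrix. Exponential fields and o-minimality are no longer needed. A single dimension count replaces both the reduction to $N=3$ and the case analysis that follows it.

The same count gives the other main result of \cite{B}, Theorem 1.4 there. For $a\in\mathbb{Z}^N$, the monomial $x_1^{a_1}\cdots x_N^{a_N}$ is denoted by $x^a$.

\begin{thm}\label{higher}
Let $V_1$ and $V_2$ be irreducible closed subvarieties of $\Gm^N(\mathbb{C})$ with $\dim V_1\geq 1$ and $\dim V_1+\dim V_2<N$. Assume that any $\dim V_1+1$ monomials with linearly independent exponent vectors are, as functions on $V_1$, algebraically independent over $\mathbb{Q}$. Then the points $x\in V_1$ which satisfy $x^n\in V_2$ for some $n\in\mathbb{N}$ with $[n]V_1\nsubseteq V_2$ are not Zariski-dense in $V_1$.
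\end{thm}

Over $\Qbar$, Bays and Habegger \cite{BH} proved cases of Conjecture \ref{conj} with $C_1=C_2$, and Amoroso, Masser and Zannier \cite{AMZ} obtained height bounds. Smith \cite{S} has adapted Boxall's method to powers of simple abelian varieties. Barroero, Dill and K\"uhne \cite{BDK} have proved the abelian analogue with no restriction on fields of definition. Proofs of the Zilber--Pink conjecture, which would give all of Conjecture \ref{conj}, have recently been announced (see the introduction to \cite{DO}). We use none of these results. The combination of Ax's ideas with compactness in this subject goes back to Zilber \cite{Zi}, and differential algebra has been applied to transcendental cases of the Zilber--Pink conjecture by Pila and Scanlon \cite{PS} and by Aslanyan, Eterovi\'c and Fowler \cite{AEF}.

Section 2 states Liardet's theorem and the one consequence of it that we need. Section 3 proves the transcendence inequality. Section 4 applies the inequality in an ultrapower and deduces Theorems \ref{main} and \ref{higher}.

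\section{A theorem of Liardet}

The only result from the literature on which we rely is the following, also used in \cite{B}. Liardet \cite{Li} proved it for plane curves. For arbitrary $N$ it is the one-dimensional case of Laurent's theorem \cite{La}.

\begin{thm}\label{Liardet}
If an irreducible closed curve in $\Gm^N(\mathbb{C})$ contains infinitely many points of a subgroup of finite rank, then it is a translate of a one-dimensional subtorus.
\end{thm}

The next statement is a convenient form of a familiar consequence (compare \cite[Corollary 2.4]{B}). We allow $N=0$.

\begin{cor}\label{small}
Let $W_1,W_2\subseteq\Gm^N(\mathbb{C})$ be irreducible and closed, with $\dim W_1+\dim W_2\leq 1$. Suppose there are points $x_j$ and distinct positive integers $n_j$, for $j\in\mathbb{N}$, such that the $x_j$ form a Zariski-dense subset of $W_1$ and the $x_j^{n_j}$ form a Zariski-dense subset of $W_2$. Then $W_1\cup W_2$ lies in an algebraic subgroup of dimension $\dim W_1+\dim W_2$.
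\end{cor}

\begin{proof}
If $W_1=\{p\}$ and $W_2=\{q\}$, then $p^{n_1}=q=p^{n_2}$. So $p$ generates a finite group, and this group contains $q$.

Otherwise one of the two varieties is a point $w$ and the other is a curve. All the $x_j$ and $x_j^{n_j}$ belong to the group $\{z:z^n\in w^{\mathbb{Z}}\text{ for some }n\in\mathbb{N}\}$, which has rank at most one. By Theorem \ref{Liardet}, the curve is a translate of a one-dimensional subtorus $T$. The images of $W_1$ and $W_2$ in $\Gm^N/T$ are therefore points. By the first paragraph they lie in a finite group, and its preimage is the required subgroup.
\end{proof}

\section{Derivations and transcendental powers}

In this section we prove a differential counterpart of \cite[Theorem 1.2]{BKW}. The method is that of Ax \cite{A} (see also Rosenlicht \cite{R}): one finds a linear relation between differential forms, shows that its coefficients are constant, and takes residues. We write $\td(z/E)$ for the transcendence degree of $E(z)$ over $E$.

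\begin{thm}\label{ineq}
Let $F$ be an algebraically closed field of characteristic zero with derivations $\partial_1,\dots,\partial_s$, and let $k$ be their common kernel. Let $t=(t_1,\dots,t_s)\in F^s$ satisfy $\partial_lt_l=1$ and $\partial_lt_h=0$ for $h\neq l$. Suppose that $\lambda\in k$ is transcendental over $\mathbb{Q}$ and that $\xi,\eta\in\Gm^r(F)$ satisfy
\begin{equation}\label{power}
\frac{\partial_l\eta_i}{\eta_i}=\lambda\,\frac{\partial_l\xi_i}{\xi_i}\qquad\text{for all $i$ and $l$.}
\end{equation}
If $\xi^a\notin k$ for every non-zero $a\in\mathbb{Z}^r$, then $\td(\xi,\eta/k(t))\geq r$.
\end{thm}

\begin{proof}
Note that $k$ is an algebraically closed field. Let $u_1,\dots,u_e$ be a transcendence basis of $k(t,\xi,\eta)$ over $k(t)$, and suppose that $e<r$. Let $\mathcal{D}$ be the $F$-vector space of all derivations $F\to F$ that vanish on $k$. Define linear forms $\omega_1,\dots,\omega_r$ on $\mathcal{D}$ by
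$$\omega_i(D)=\frac{D\eta_i}{\eta_i}-\lambda\,\frac{D\xi_i}{\xi_i}.$$
Equation \eqref{power} says that $\omega_i(\partial_l)=0$.

\smallskip
\emph{Step 1: the $\omega_i$ are linearly dependent over $F$.} For $D\in\mathcal{D}$, put $D'=D-\sum_lD(t_l)\partial_l$. Then $D'$ vanishes on $k(t)$, and $\omega_i(D')=\omega_i(D)$. If $D'$ also kills $u_1,\dots,u_e$, then it kills everything algebraic over $k(t,u_1,\dots,u_e)$, including the coordinates of $\xi$ and $\eta$. So all $r$ forms vanish on the kernel of the linear map $D\mapsto(D'u_1,\dots,D'u_e)$. This kernel has codimension at most $e<r$, so the forms are dependent.

\smallskip
\emph{Step 2: they are linearly dependent over $k$.} Choose a non-trivial relation $\sum_i c_i\omega_i=0$ with as few non-zero coefficients as possible, and scale it so that one coefficient is $1$. Let $\partial$ be any of the $\partial_l$ and let $D\in\mathcal{D}$. The commutator $[\partial,D]$ lies in $\mathcal{D}$, and for $z\in F^\times$ the quotient rule gives
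$$\partial\Big(\frac{Dz}{z}\Big)-D\Big(\frac{\partial z}{z}\Big)=\frac{[\partial,D]z}{z}.$$
Since $\lambda\in k$ and $\omega_i(\partial)=0$, it follows that $\partial(\omega_i(D))=\omega_i([\partial,D])$. Applying $\partial$ to $\sum_ic_i\omega_i(D)=0$, we get
$$0=\sum_i(\partial c_i)\,\omega_i(D)+\sum_ic_i\,\omega_i([\partial,D])=\sum_i(\partial c_i)\,\omega_i(D).$$
Thus $\sum_i(\partial c_i)\omega_i=0$. This relation has fewer non-zero coefficients, so it is trivial. Hence the non-zero column vector $c=(c_i)$ lies in $k^r$.

\smallskip
\emph{Step 3: $\lambda$ is algebraic.} Let $a\in\mathbb{Z}^r$ be non-zero. Then $u=\xi^a$ is transcendental over $k$. Extend it to a transcendence basis $\{u\}\cup B$ of $F$ over $k$, and let $k'$ be the algebraic closure of $k(B)$ in $F$. Then $k'(\xi,\eta)$ is a function field in one variable over $k'$. The derivation $d/du$ of $k'(u)$ extends to an element of $\mathcal{D}$, and evaluating our relation at this element shows that
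$$\sum_ic_i\Big(\frac{d\eta_i}{\eta_i}-\lambda\,\frac{d\xi_i}{\xi_i}\Big)=0$$
as a differential of that function field. Take the residue at a zero $v$ of $u$. For the integer vectors $p=(\operatorname{ord}_v\xi_i)_i$ and $q=(\operatorname{ord}_v\eta_i)_i$, we obtain
$$q\cdot c=\lambda\,(p\cdot c),\qquad\text{while}\qquad a\cdot p=\operatorname{ord}_vu\neq 0.$$
As $a$ was arbitrary, the vectors $p$ that arise in this way lie in no hyperplane of $\mathbb{Q}^r$. Choose $r$ of them as the rows of an invertible matrix $P$, and let the corresponding vectors $q$ be the rows of $Q$. Then $Qc=\lambda Pc$. So $\lambda$ is an eigenvalue of the rational matrix $P^{-1}Q$, contrary to its transcendence.
\end{proof}

\section{Proofs of the main results}

Given irreducible closed subvarieties $V_1,V_2\subseteq\Gm^N(\mathbb{C})$, we fix an algebraically closed field $K\subseteq\mathbb{C}$, of finite transcendence degree over $\mathbb{Q}$, over which both are defined. A sequence $(x_j)_{j\in\mathbb{N}}$ in an irreducible variety is \emph{generic} if each proper closed subset contains $x_j$ for only finitely many $j$. Every infinite subsequence is then Zariski-dense. Any sequence of distinct points on an irreducible curve is generic.

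Both theorems follow from the next proposition.

\begin{prop}\label{descent}
Let $x_j\in V_1(K)$ and let $n_j$ be distinct positive integers, for $j\in\mathbb{N}$. Suppose that $(x_j)$ is generic in $V_1$ and that $(x_j^{n_j})$ is a generic sequence in $V_2$. Then there are $r\in\{0,\dots,N\}$ and a basis $a_1,\dots,a_N$ of $\mathbb{Z}^N$ with the following property. If
$$\pi:\Gm^N\to\Gm^{N-r},\qquad\pi(x)=(x^{a_{r+1}},\dots,x^{a_N}),$$
and $W_i$ is the Zariski closure of $\pi(V_i)$, then $W_1$ and $W_2$ are defined over $\Qbar$ and
\begin{equation}\label{count}
r+\dim W_1+\dim W_2\leq\dim V_1+\dim V_2.
\end{equation}
\end{prop}

\begin{proof}
Let $t=(t_1,\dots,t_s)$ be a transcendence basis of $K$ over $\mathbb{Q}$, and let $\partial_l$ be the extension of $\partial/\partial t_l$ to $K$. The $\partial_l$ span the space of derivations of $K$, so their common kernel is $\Qbar$.

Let $\mathcal{U}$ be a non-principal ultrafilter on $\mathbb{N}$. The ultrapower $F=K^{\mathbb{N}}/\mathcal{U}$ is an algebraically closed field containing $K$. The $\partial_l$ act on it term by term, with common kernel $k=\Qbar^{\,\mathbb{N}}/\mathcal{U}$. Let $\xi,\eta\in\Gm^N(F)$ and $\lambda\in k$ be the classes of the sequences $(x_j)$, $(x_j^{n_j})$ and $(n_j)$. Equation \eqref{power} holds for these, because it holds term by term. Since the $n_j$ are distinct, $\lambda$ is transcendental over $\mathbb{Q}$. Since the two sequences of points are generic, $\xi$ and $\eta$ are generic points over $K$ of $V_1$ and $V_2$ respectively.

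Let $\Lambda=\{a\in\mathbb{Z}^N:\xi^a\in k\}$. As $k$ is algebraically closed, $\mathbb{Z}^N/\Lambda$ is torsion-free. So $\mathbb{Z}^N$ has a basis $a_1,\dots,a_N$ such that, for some $r$, the vectors $a_{r+1},\dots,a_N$ form a basis of $\Lambda$. The coordinates of $\pi(\xi)$ lie in $k$. This means that $\pi(x_j)$ has coordinates in $\Qbar$ for all $j$ in some member of $\mathcal{U}$, and the same is then true of $\pi(x_j^{n_j})=\pi(x_j)^{n_j}$. It follows that the coordinates of $\pi(\eta)$ lie in $k$. It also follows that $W_1$ and $W_2$ have Zariski-dense sets of $\Qbar$-points, and so are defined over $\Qbar$.

Theorem \ref{ineq} applies to the tuples $(\xi^{a_1},\dots,\xi^{a_r})$ and $(\eta^{a_1},\dots,\eta^{a_r})$, by the definition of $\Lambda$. The algebraic closure of $k(t)$ in $F$ contains $K$ and the coordinates of $\pi(\xi)$ and $\pi(\eta)$. Therefore
\begin{align*}
r\leq\td(\xi,\eta/k(t))&\leq\td\big(\xi/K(\pi(\xi))\big)+\td\big(\eta/K(\pi(\eta))\big)\\
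&=(\dim V_1-\dim W_1)+(\dim V_2-\dim W_2).\qedhere
\end{align*}
\end{proof}

From now on, put $X_n=\{x\in V_1:x^n\in V_2\}$ and $\mathcal{N}=\{n\in\mathbb{N}:[n]V_1\subseteq V_2\}$. For $n\notin\mathcal{N}$, the set $X_n$ is a proper closed subset of $V_1$, defined over $K$. In this notation, Theorem \ref{main} reads as follows.

\begin{thm}
Let $N\geq 3$ and let $V_1=C_1$ and $V_2=C_2$ be curves, not both defined over $\Qbar$. If no one-dimensional algebraic subgroup contains $C_1$ and no two-dimensional algebraic subgroup contains $C_1\cup C_2$, then $\bigcup_{n\in\mathbb{N}\setminus\mathcal{N}}X_n$ is finite.
\end{thm}

\begin{proof}
Suppose the union is infinite. Each of its sets $X_n$ is a finite set of $K$-points, so there are distinct $n_j\in\mathbb{N}$ and distinct $x_j\in C_1(K)$ with $x_j^{n_j}\in C_2$. If one point $y$ occurred infinitely often among the $x_j^{n_j}$, then Corollary \ref{small}, applied to $C_1$ and $\{y\}$, would put $C_1$ in a one-dimensional algebraic subgroup. Passing to a subsequence, we may therefore assume that the $x_j^{n_j}$ are distinct too.

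Proposition \ref{descent} now provides $r$, $\pi$, $W_1$ and $W_2$, with
$$r+\dim W_1+\dim W_2\leq 2.$$
If $r$ were zero, $\pi$ would be an automorphism of $\Gm^N$ defined over $\mathbb{Q}$, and both curves would be defined over $\Qbar$. So $r\geq 1$, and hence $\dim W_1+\dim W_2\leq 1$. By Corollary \ref{small}, applied to the points $\pi(x_j)$, some algebraic subgroup $G\subseteq\Gm^{N-r}$ of dimension $\dim W_1+\dim W_2$ contains $W_1\cup W_2$. The algebraic subgroup $\pi^{-1}(G)$ contains $C_1\cup C_2$ and has dimension $r+\dim W_1+\dim W_2$, which is $1$ or $2$. Both possibilities are excluded by hypothesis.
\end{proof}

This completes the proof of Theorem \ref{main}. We finish with Theorem \ref{higher}, for which Liardet's theorem is not needed.

\begin{proof}[Proof of Theorem \ref{higher}]
Suppose that $\bigcup_{n\in\mathbb{N}\setminus\mathcal{N}}X_n$ is Zariski-dense in $V_1$. As $K$ is countable, we can list the proper closed subsets of $V_1$ defined over $K$ as $Z_1,Z_2,\dots$. Choose successively $n_j\in\mathbb{N}\setminus\mathcal{N}$ and $x_j\in X_{n_j}$ with
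$$x_j\notin Z_1\cup\dots\cup Z_j\cup X_{n_1}\cup\dots\cup X_{n_{j-1}}.$$
By the Nullstellensatz we may take $x_j$ to be a $K$-point. The $n_j$ are distinct, and $(x_j)$ is generic in $V_1$ because the closure of any set of $K$-points is defined over $K$.

Let $V_2'$ be minimal among the closed subsets of $V_2$ that contain $x_j^{n_j}$ for infinitely many $j$, and discard all other indices $j$. By minimality, $V_2'$ is irreducible and $(x_j^{n_j})$ is generic in it. In particular, $V_2'$ is defined over $K$. Proposition \ref{descent}, applied to $V_1$ and $V_2'$, gives
$$r+\dim W_1\leq\dim V_1+\dim V_2'<N.$$
So $\pi$ has at least $\dim W_1+1$ coordinates. Since $W_1$ is defined over $\Qbar$, any $\dim W_1+1$ of them are algebraically dependent over $\mathbb{Q}$ as functions on $V_1$. We have $\dim W_1+1\leq\dim V_1+1\leq N$, so these can be included among $\dim V_1+1$ monomials with linearly independent exponent vectors. This contradicts the hypothesis on $V_1$.
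\end{proof}

\end{document}
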